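\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\def\ints{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\mm{{\mathfrak m}}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Swan conductors and Adams operations]{Adams operations can increase Swan conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
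Let $F$ be a local field of residue characteristic $p$, let $\rho$ be a Galois representation of $F$, and let $\psi^n$ be the $n$th Adams operation. We show that the inequality $\Sw(\psi^n\rho) \leq \Sw(\rho)$, which Henniart and Oi conjectured for $n=p=2$, fails over every $F$ as soon as the $p$-part of $n$ is at least $3$. We also determine the smallest constant $C$ such that $\Sw(\psi^n\rho) \leq C\Sw(\rho)$ for all $n$ and $\rho$. It is $p/(p-1)$.
\end{abstract}

\maketitle

This paper is about the effect of Adams operations on wild ramification. Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $\rho$ be a complex representation of its absolute Galois group. For $n \geq 1$, the function $g \mapsto \tr\rho(g^n)$ is the character of a virtual representation $\psi^n\rho$. If $\rho$ has dimension one, then $\psi^n\rho$ is the $n$th power of $\rho$, and the Swan conductors satisfy
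\begin{equation}\tag{$*$}\label{Estar}
\Sw(\psi^n\rho) \leq \Sw(\rho).
\end{equation}
We consider two questions: does (\ref{Estar}) hold in all dimensions, and what is the best constant that can be put on its right-hand side? Write $N$ for the largest power of $p$ dividing $n$. Our main result (Theorem \ref{Tmain}) is that, over every $F$ and for every $n$ with $N \geq 3$, some irreducible $\rho$ violates (\ref{Estar}). Moreover, the supremum of $\Sw(\psi^n\rho)/\Sw(\rho)$ then lies between
$$\frac{p}{p-1}\left(1 - 2p^{-\lfloor (N-1)/2 \rfloor}\right) \quad \text{and} \quad \frac{p}{p-1}.$$
Hence $p/(p-1)$ is the optimal constant valid for all $n$. The upper bound is elementary, and the work lies in the lower bounds.

These questions belong to the study of conductors under tensor operations. For tensor products, bounds were given by Bushnell and Henniart (\cite{BH}). The closest earlier work is that of Henniart and Oi (\cite{HO}) on symmetric and exterior squares, whose conductors enter the local Langlands correspondence for classical groups through formal degrees. Here $\psi^2\rho = \Sym^2\rho - \wedge^2\rho$. They show that $\Sw(\psi^2\rho) = \Sw(\rho)$ for odd $p$. For $p=2$ they prove $0 \leq \Sw(\psi^2\rho) \leq 2\Sw(\rho)$, and they conjecture (\ref{Estar}). Every Schur functor is a polynomial with rational coefficients in the Adams operations, so the passage to higher tensor operations leads to the $\psi^n$ with $n>2$. Inequality (\ref{Estar}) holds for all of them if the image of wild inertia has nilpotency class less than $p$ (Proposition \ref{Pupper}). To our knowledge, no counterexample was known for any $n$. Our theorem shows that, among the cases with $p \mid n$, the inequality can hold in general only when $N=2$. That case is equivalent to the conjecture of \cite{HO}, and we do not treat it here.

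The examples take values in the principal units of a division algebra of degree $N$ in characteristic $p$, truncated so that $N$th powers are central. The conductor of $\psi^N\rho$ is then easy to compute, and the ratio $\Sw(\psi^N\rho)/\dim\rho$ does not depend on the invariant of the algebra. Our bound for the highest ramification break of $\rho$ does depend on the invariant, and a good choice makes it very small. For $N=3$ and $N=4$ there is no good choice. We deal with this by cancelling the highest break against that of a second representation, whose image has exponent dividing $N$. The unipotent groups that we use are of the kind studied by Boyarchenko and Weinstein in \cite{BW}. To bound breaks, we compare a representation with its Frobenius twist over an auxiliary Artin--Schreier extension, a device due to Abrashkin (\cite{Ab}).

In \S\ref{Svirtual} we prove the upper bounds and reduce the lower bounds to the case of a field of Laurent series. The criterion for bounding breaks is in \S\ref{Scriterion}, and the representations are constructed in \S\ref{Stwisted}. The main estimates, which describe how these representations change when their defining equation is perturbed, occupy \S\ref{Sperturb}. Theorem \ref{Tmain} is stated and proved in \S\ref{Smain}.

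\section*{Conventions}
For a field $E$ with algebraic closure $\ol{E}$, we identify the absolute Galois group $G_E$ with $\Aut(\ol{E}/E)$. Representations of $G_E$ are complex, finite-dimensional and continuous, so they have finite image. Ramification groups are always taken in the upper numbering of \cite[IV]{Se}. We fix a primitive complex $p$th root of unity $\zeta$.

\section{Swan conductors of virtual representations}\label{Svirtual}

Let $E$ be a complete discretely valued field with perfect residue field of characteristic $p$. If $\phi$ is a virtual character of a finite quotient $G$ of $G_E$, then its Swan conductor is
\begin{equation}\label{Eswan}
\Sw(\phi) = \int_0^{\infty} \Bigl(\phi(1) - \frac{1}{|G^u|}\sum_{g \in G^u}\phi(g)\Bigr)\,du.
\end{equation}
This is the wild part of the conductor of \cite[VI, \S2]{Se}, written in the upper numbering. For a representation $\rho$, the \emph{highest break} $h(\rho)$ is the largest $u>0$ such that $\rho$ is nontrivial on $G_E^u$, or $0$ if there is no such $u$. By (\ref{Eswan}),
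\begin{equation}\label{Etrivial}
\Sw(\rho) \leq h(\rho)\dim\rho.
\end{equation}

\begin{prop}\label{Pupper}
Let $\rho$ be a representation of $G_E$, let $n \geq 1$, and let $N$ be the largest power of $p$ dividing $n$.
\begin{enumerate}[(i)]
\item We have $\Sw(\psi^n\rho) = \Sw(\psi^N\rho)$.
\item We have $0 \leq \Sw(\psi^n\rho) \leq \frac{p}{p-1}\Sw(\rho)$.
\item If the image of wild inertia under $\rho$ has nilpotency class less than $p$, then $\Sw(\psi^n\rho) \leq \Sw(\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be the image of $\rho$ and $V$ the underlying space. Fix $u>0$, so that $P = G^u$ is a $p$-group, and decompose $V = V^P \oplus V'$ under $P$. The integrand of (\ref{Eswan}) at $u$ is $\dim V'$ for $\rho$. For $\psi^n\rho$ it is $\dim V' - \nu_n$, where
$$\nu_n = \frac{1}{|P|}\sum_{g \in P}\tr(g^n \mid V').$$

\emph{To (i):} If $p \nmid i$, then $g \mapsto g^i$ permutes $P$, so $\nu_{in} = \nu_n$. In particular $\nu_n = \nu_N$.

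\emph{To (ii):} Average the identity $\nu_n = \nu_{in}$ over $i \in (\ints/p|P|)^{\times}$. This replaces each eigenvalue of each $g^n$ by the mean of its Galois conjugates. For a root of unity of $p$-power order, that mean is $1$, $-1/(p-1)$, or $0$. Thus $-\dim V'/(p-1) \leq \nu_n \leq \dim V'$, and we integrate over $u$.

\emph{To (iii):} We use the orbit method for $p$-groups of class less than $p$ (see \cite{BS}). The set $P$ carries an abelian group structure in which $g^n$ is $n \cdot g$, and every irreducible character of $P$ is a positive multiple of a sum of linear characters $f$ of this abelian group. The mean of $g \mapsto f(n \cdot g)$ is $0$ or $1$. Hence $\nu_n \geq 0$.
\end{proof}

The next lemma allows us to construct all of our examples in characteristic $p$.

\begin{lemma}\label{Ltransfer}
Let $k_0$ be a finite field of characteristic $p$, let $\rho_0$ be a representation of $G_{k_0((t))}$ with $\Sw(\rho_0)>0$, and let $n \geq 1$. For every local field $F$ of residue characteristic $p$, there is an irreducible representation $\rho$ of $G_F$ with $\Sw(\rho)>0$ and
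$$\frac{\Sw(\psi^n\rho)}{\Sw(\rho)} \geq \frac{\Sw(\psi^n\rho_0)}{\Sw(\rho_0)}.$$
\end{lemma}

\begin{proof}
Choose a finite tame extension $E/F$ whose residue field contains $k_0$. Enlarging $k_0$ changes neither Swan conductor, so we may assume that this residue field is $k_0$. If $F$ has characteristic $p$, then $E \cong k_0((t))$. If $F$ has characteristic $0$, we also arrange that the absolute ramification index $e$ of $E$ exceeds $h(\rho_0)$. Since $\mathcal{O}_E/p \cong k_0[t]/t^e$, Deligne's theorem (\cite[\S3.5]{De}) gives an isomorphism
$$G_E/G_E^e \cong G_{k_0((t))}/G_{k_0((t))}^e$$
that respects the upper numbering. In either case, $\rho_0$ yields a representation $\rho_E$ of $G_E$ with $\Sw(\rho_E) = \Sw(\rho_0)$ and $\Sw(\psi^n\rho_E) = \Sw(\psi^n\rho_0)$.

Now induce $\rho_E$ to $G_F$. Let $e'$ be the ramification index of $E/F$. For $u>0$, the group $G_F^u$ is normal in $G_F$ and equal to $G_E^{e'u}$. On this group, the induced representation is a sum of $[E:F]$ conjugates of $\rho_E$. Adams operations commute with restriction, conjugation, and sums. So by (\ref{Eswan}), induction multiplies both Swan conductors by $[E:F]/e'$.

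Both conductors are additive, and by Proposition \ref{Pupper}(ii) a constituent with $\Sw=0$ contributes to neither. Hence some irreducible constituent of the induced representation has the required property.
\end{proof}

\section{A criterion for bounding the highest break}\label{Scriterion}

From now on, $k = \ol{\FF_p}$ and $K = k((t))$. We write $v$ for the valuation on $\ol{K}$ with $v(t)=1$, and we put $\mm = \{x \in \ol{K} \mid v(x)>0\}$. The ramification groups of a finite extension of $K$ are numbered relative to that extension, as usual.

\begin{lemma}\label{Lartinschreier}
Let $Q>1$ be a power of $p$, let $r>0$ be an integer prime to $p$, and let $y^Q - y = t^{-r}$. The homomorphism $G_K \to \FF_Q$ given by $g \mapsto gy-y$ maps $G_K^u$ onto $\FF_Q$ for $u \leq r$, and to $0$ for $u>r$.
\end{lemma}

\begin{proof}
Its composites with the nonzero linear forms $\FF_Q \to \FF_p$ are the Artin--Schreier characters of the elements $\lambda t^{-r}$, for $\lambda \in \FF_Q^{\times}$. Each of these has break $r$.
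\end{proof}

The following criterion is a version of the one used in \cite{Ab}.

\begin{lemma}\label{Lcriterion}
Let $Q$ and $r$ be as in Lemma \ref{Lartinschreier}. There is a Galois extension $K' = k((s))$ of $K$ with the following properties.
\begin{enumerate}[(i)]
\item For every integer $T$, we have $v(s^{-TQ} - t^{-T}) \geq r(1-1/Q) - T$.
\item If $\rho$ is a representation of $G_K$ and $h(\rho|_{G_{K'}}) = h(\rho)$, then $h(\rho) \leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K' = K(y)$ with $y^Q-y = t^{-r}$. It has degree $Q$ over $K$, and $v(y) = -r/Q$. Units of $K'$ are $r$th powers, so $y = s^{-r}$ for some uniformizer $s$ of $K'$.

\emph{To (i):} The equation for $y$ reads $(s^Q/t)^r = 1 - s^{r(Q-1)}$. After multiplying $s$ by an $r$th root of unity, we have $s^Q/t \in 1 + s^{r(Q-1)}k[[s]]$. Raise this to the power $-T$ and use $v(s) = 1/Q$.

\emph{To (ii):} Let $u>r$. By Lemma \ref{Lartinschreier}, $G_K^u$ lies in $G_{K'}$, and the Herbrand function of $K'/K$ takes $u$ to $r+Q(u-r)$. So $G_K^u = G_{K'}^{r+Q(u-r)}$ (\cite[IV, \S3]{Se}). If $h(\rho)>r$, it follows that
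$$h(\rho|_{G_{K'}}) = Qh(\rho) - (Q-1)r > h(\rho),$$
contrary to the hypothesis. (For $Q=p$, this base change formula is \cite[Corollary 2.3]{Ob}.)
\end{proof}

\section{Representations attached to twisted polynomial rings}\label{Stwisted}

Let $N \geq 3$ be a power of $p$, and put $q = p^N$. We write $\Tr$ and $\Nm$ for the trace and norm from $\FF_q$ to $\FF_p$. Fix an integer $c$ prime to $p$ with $0<c<N$. Let
$$R = \ol{K} \oplus \ol{K}\tau \oplus \cdots \oplus \ol{K}\tau^N$$
be the ring with multiplication rules $\tau x = x^{p^c}\tau$ and $\tau^{N+1}=0$. The group $G_K$ acts on $R$ through the coefficients. Raising all coefficients to the $q$th power is an automorphism of $R$, which we write as $Y \mapsto Y^{(q)}$.

Let $U \subset R^{\times}$ be the finite $p$-group of elements with constant term $1$ and all coefficients in $\FF_q$. The elements $1+x\tau^N$, for $x \in \FF_q$, form a central subgroup of $U$.

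\begin{lemma}\label{Lpower}
If $\gamma = 1 + x\tau + \cdots \in U$, then $\gamma^N = 1 + \Nm(x)\tau^N$.
\end{lemma}

\begin{proof}
Since $N$ is a power of $p$ and $\tau^{N+1}=0$, we have
$$\gamma^N - 1 = (\gamma-1)^N = (x\tau)^N = x^{1+p^c+\cdots+p^{(N-1)c}}\tau^N.$$
The multiples $0, c, \ldots, (N-1)c$ represent all classes modulo $N$, so the coefficient is $\Nm(x)$.
\end{proof}

Let $E \subset \ol{K}$ be a finite separable extension of $K$, and let $a \in E$. Consider the equation
\begin{equation}\label{Elang}
Y^{(q)} = (1+a\tau)Y, \qquad Y = \sum_{j=0}^N y_j\tau^j, \quad y_0=1.
\end{equation}
It amounts to the tower of Artin--Schreier equations
\begin{equation}\label{Etower}
y_j^q - y_j = a\,y_{j-1}^{p^c} \qquad (1 \leq j \leq N),
\end{equation}
so it has a solution $Y$. The set of all solutions is $YU$. Hence the rule $g(Y) = Y\gamma_a(g)$ defines a continuous homomorphism $\gamma_a: G_E \to U$, and a different choice of $Y$ conjugates $\gamma_a$ by an element of $U$.

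\begin{definition}\label{Drho}
For $\lambda \in \FF_q$, let $\pi_{\lambda}$ be the representation of $U$ induced from the character $1+x\tau^N \mapsto \zeta^{\Tr(\lambda x)}$ of the central subgroup above. We define the representation $\rho_{a,\lambda}$ of $G_E$ to be $\pi_{\lambda} \circ \gamma_a$.
\end{definition}

The element $1+x\tau^N$ acts in $\pi_{\lambda}$ as the scalar $\zeta^{\Tr(\lambda x)}$. The coefficient of $\tau$ in $\gamma_a(g)$ is $x_a(g) := gy_1-y_1$. By Lemma \ref{Lpower},
\begin{equation}\label{Escalar}
\rho_{a,\lambda}(g^N) = \zeta^{\Tr(\lambda)\Nm(x_a(g))} \cdot \mathrm{Id}.
\end{equation}
If $Q$ is a power of $q$, then raising coefficients to the $Q$th power fixes $U$, commutes with $G_E$, and takes a solution of (\ref{Elang}) for $a$ to a solution for $a^Q$. Thus
\begin{equation}\label{Efrobenius}
\rho_{a^Q,\lambda} \cong \rho_{a,\lambda}.
\end{equation}

For the rest of the paper, we set
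$$\beta = p^{-1} + p^{-2} + \cdots + p^{-(N-1)}, \qquad \text{so that} \qquad 1+\beta = \frac{p}{p-1}\left(1-p^{-N}\right).$$

\begin{prop}\label{Padams}
Let $a = t^{-T}$, where $T>0$ is prime to $p$. Let $\rho$ be a representation of $G_K$ such that $\rho(g^N) = \zeta^{\Nm(x_a(g))} \cdot \mathrm{Id}$ for all $g$. Then
$$\Sw(\psi^N\rho) = T(1+\beta)\dim\rho.$$
\end{prop}

\begin{proof}
We have $y_1^q-y_1 = t^{-T}$. By Lemma \ref{Lartinschreier}, $x_a$ maps $G_K^u$ onto $\FF_q$ for $u \leq T$, and to $0$ for $u>T$. So the integrand of (\ref{Eswan}) for $\psi^N\rho$ vanishes when $u>T$. Each element of $\FF_p^{\times}$ is the norm of $(q-1)/(p-1)$ elements of $\FF_q$. So when $u \leq T$, the integrand is $\dim\rho$ times
\[
1 - \frac{1}{q}\sum_{x \in \FF_q}\zeta^{\Nm(x)} = 1 - \frac{1}{q}\left(1 - \frac{q-1}{p-1}\right) = 1+\beta. \qedhere
\]
\end{proof}

\section{Perturbing the defining equation}\label{Sperturb}

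We keep the notation of \S\ref{Stwisted}. Let $a \in E$ with $v(a) = -T<0$, let $\delta \in E$, and put $a' = a+\delta$. We will compare $\gamma_a$ with $\gamma_{a'}$.

Fix a solution $Y$ of (\ref{Elang}) for $a$. Since $\ol{K}$ is perfect, we can write
$$(Y^{(q)})^{-1} = \sum_{i=0}^N \tau^i z_i, \qquad z_0=1,$$
with the coefficients on the right. Put $W = (Y^{(q)})^{-1}\,\delta\tau\,Y$. Then $W = \sum_{d=1}^N w_d\tau^d$, where
\begin{equation}\label{Ew}
w_d = \sum_{i+j=d-1}\bigl(z_i\,\delta\,y_j^{p^c}\bigr)^{p^{ci}}.
\end{equation}

\begin{lemma}\label{Lvaluations}
For $0 \leq i,j \leq N$, set
$$\alpha_j = \sum_{l=1}^j p^{-l(N-c)}, \qquad \beta_i = \sum_{l=1}^i p^{-lc}.$$
Then $v(y_j^{p^c}) = -T\alpha_j$ and $v(z_i) = -T\beta_i$.
\end{lemma}

\begin{proof}
Both statements hold for index $0$, and we use induction. The right-hand side of (\ref{Etower}) has valuation $-T(1+\alpha_{j-1})$. This is negative, so it equals $qv(y_j)$. Since $\alpha_j = p^{c-N}(1+\alpha_{j-1})$, the first formula follows.

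By (\ref{Elang}), we have $Y^{-1} = (Y^{(q)})^{-1}(1+a\tau)$. Also $Y^{-1} = \sum_i \tau^i z_i^{1/q}$. Comparing coefficients gives
\begin{equation}\label{Ez}
z_i - z_i^{1/q} = -(az_{i-1})^{p^{-c}} \qquad (1 \leq i \leq N).
\end{equation}
The right-hand side has valuation $-Tp^{-c}(1+\beta_{i-1}) = -T\beta_i$. This is negative, so it equals $v(z_i)$.
\end{proof}

\begin{lemma}\label{Lcompare}
Assume that $w_1, \ldots, w_{N-1} \in \mm$, and let $\xi \in \ol{K}$ satisfy $\xi^q-\xi \equiv w_N \pmod{\mm}$. Then, for a suitable solution of (\ref{Elang}) for $a'$, we have
$$\gamma_{a'}(g) = \gamma_a(g)\bigl(1+\kappa(g)\tau^N\bigr) \qquad (g \in G_E),$$
where $\kappa(g) \in \FF_q$ and $\kappa(g) \equiv g\xi-\xi \pmod{\mm}$.
\end{lemma}

\begin{proof}
We solve the equation $Z^{(q)} = (1+W)Z$ for $Z = 1+\sum_{d=1}^N \xi_d\tau^d$. In coordinates, it says
$$\xi_d^q - \xi_d = w_d + \sum_{0<i<d} w_i\,\xi_{d-i}^{p^{ci}}.$$
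The additive map $x \mapsto x^q-x$ takes $\mm$ onto $\mm$. So we can successively choose $\xi_1, \ldots, \xi_{N-1} \in \mm$, and then $\xi_N \in \xi+\mm$. Put $Y' = YZ$. Then
$$Y'^{(q)} = Y^{(q)}(1+W)Z = \bigl(Y^{(q)} + \delta\tau Y\bigr)Z = (1+a'\tau)Y',$$
so we may use $Y'$ to define $\gamma_{a'}$. Applying $g \in G_E$ to $Y'=YZ$, we obtain
$$\gamma_a(g)\,g(Z) = Z\,\gamma_{a'}(g).$$

Let $M \subset R$ be the additive group of elements with all coefficients in $\mm$. It is stable under $G_E$, and under multiplication by $U$ on either side. Since $Z \equiv 1+\xi\tau^N \pmod{M}$, the last identity gives
$$\gamma_a(g) + g(\xi)\tau^N \equiv \gamma_{a'}(g) + \xi\tau^N \pmod{M}.$$
Now $\FF_q \cap \mm = 0$. Therefore $\gamma_{a'}(g) = \gamma_a(g) + \kappa(g)\tau^N$ with $\kappa(g)$ as stated, and this equals $\gamma_a(g)(1+\kappa(g)\tau^N)$.
\end{proof}

\begin{corollary}\label{Csame}
If $v(\delta) > T(\beta_i+\alpha_j)$ whenever $i+j \leq N-1$, then $\rho_{a',\lambda} \cong \rho_{a,\lambda}$ for all $\lambda \in \FF_q$.
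\end{corollary}

\begin{proof}
By (\ref{Ew}) and Lemma \ref{Lvaluations}, all the $w_d$ lie in $\mm$. Apply Lemma \ref{Lcompare} with $\xi=0$.
\end{proof}

For $c=1$, we also need to know what happens just beyond the range of Corollary \ref{Csame}. If $x$ lies in the perfect closure of $E$, let $\chi[x]$ be the character $g \mapsto \zeta^{g\Xi-\Xi}$ of $G_E$, where $\Xi^p-\Xi=x$. Then $\chi[x+x'] = \chi[x]\chi[x']$ and $\chi[x^p] = \chi[x]$.

\begin{prop}\label{Ptwist}
Let $c=1$. There is a number $\theta>0$, depending only on $N$, such that the following holds. If $v(\delta) > T(\beta-\theta)$, then for all $\lambda \in \FF_q$ we have
$$\rho_{a',\lambda} \cong \rho_{a,\lambda} \otimes \chi\bigl[(\lambda-\lambda^p)\Delta\bigr], \qquad \text{where } \Delta = \delta^{p^{N-1}}a^{1+p+\cdots+p^{N-2}}.$$
\end{prop}

\begin{proof}
Here $\beta = \beta_{N-1}$. If $i+j \leq N-1$, then
$$\alpha_j \leq jp^{1-N} \leq (N-1-i)p^{1-N} \leq \beta-\beta_i.$$
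Equality holds throughout exactly when $(i,j)$ is $(N-1,0)$ or $(N-2,1)$. Our first requirement on $\theta$ is that $\beta_i+\alpha_j \leq \beta-\theta$ for all the other pairs.

Next we find the leading terms of $y_1$ and the $z_i$. Powers of $a$ with exponent in $\ints[1/p]$ are well defined in the perfect closure of $E$. By (\ref{Etower}) and (\ref{Ez}),
$$y_1^q = a\,(1+y_1/a), \qquad z_i\bigl(1-z_i^{1/q-1}\bigr) = -(az_{i-1})^{1/p}.$$
By Lemma \ref{Lvaluations}, the valuations of $y_1/a$ and of $z_i^{1/q-1}$ (for $i \geq 1$) are $T(1-1/q)$ and $T\beta_i(1-1/q)$. By induction on $i$, we can therefore shrink $\theta$, in a way depending only on $N$, so that each of the quotients
$$y_1^p/a^{\alpha_1} \qquad \text{and} \qquad (-1)^iz_i/a^{\beta_i} \quad (0 \leq i \leq N-1)$$
has the form $1+\eta$ with $v(\eta) \geq \theta T$.

Now suppose that $v(\delta) > T(\beta-\theta)$. Then $v(\delta a^{\beta}) > -\theta T$. Since $(-1)^{N-1}=1$ in $k$, we get
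$$z_{N-1}\delta \equiv \delta a^{\beta}, \qquad z_{N-2}\,\delta\,y_1^p \equiv -\delta a^{\beta} \pmod{\mm}.$$
Every other term in (\ref{Ew}) lies in $\mm$. As $\Delta = (\delta a^{\beta})^{p^{N-1}}$, we conclude that $w_1, \ldots, w_{N-1} \in \mm$ and that $w_N \equiv \Delta-\Delta^{1/p} \pmod{\mm}$.

Apply Lemma \ref{Lcompare} with a root $\xi$ of $\xi^q-\xi = \Delta-\Delta^{1/p}$. The right-hand side is fixed by $G_E$, so $g\xi-\xi \in \FF_q$, and hence $\kappa(g) = g\xi-\xi$. Thus $\rho_{a',\lambda}$ is the twist of $\rho_{a,\lambda}$ by the character $g \mapsto \zeta^{\Tr(\lambda\kappa(g))}$. The element $\Xi = \sum_{l=0}^{N-1}(\lambda\xi)^{p^l}$ satisfies
$$g\Xi-\Xi = \Tr(\lambda\kappa(g)), \qquad \Xi^p-\Xi = \lambda\Delta - \lambda\Delta^{1/p}.$$
So the twisting character is $\chi[\lambda\Delta-\lambda\Delta^{1/p}] = \chi[(\lambda-\lambda^p)\Delta]$.
\end{proof}

\section{The growth of Swan conductors under $\psi^n$}\label{Smain}

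For a local field $F$ of residue characteristic $p$ and an integer $n \geq 1$, put
$$C_F(n) = \sup_{\rho}\frac{\Sw(\psi^n\rho)}{\Sw(\rho)},$$
where $\rho$ runs over the irreducible representations of $G_F$ with $\Sw(\rho)>0$. By additivity and Proposition \ref{Pupper}(ii), this is the least $C$ such that $\Sw(\psi^n\rho) \leq C\Sw(\rho)$ for all representations $\rho$ of $G_F$.

\begin{theorem}\label{Tmain}
Let $F$ be a local field of residue characteristic $p$, let $n \geq 1$, and let $N$ be the largest power of $p$ dividing $n$.
\begin{enumerate}[(i)]
\item If $N \geq 3$, then $C_F(n)>1$. That is, there is an irreducible representation $\rho$ of $G_F$ with $\Sw(\psi^n\rho) > \Sw(\rho)$.
\item If $N \geq 3$, then
$$\frac{p}{p-1}\left(1-2p^{-\lfloor (N-1)/2 \rfloor}\right) \leq C_F(n) \leq \frac{p}{p-1}.$$
\item We have $\sup_{n \geq 1} C_F(n) = \frac{p}{p-1}$.
\end{enumerate}
\end{theorem}

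\begin{proof}
By Proposition \ref{Pupper}, we have $C_F(n) = C_F(N) \leq p/(p-1)$ for every $n$. It remains to prove the lower bounds, and we may take $n=N$.

We construct representations $\rho$ of $G_K$, where $K=k((t))$. Each is built from equations (\ref{Elang}) with $a \in k_0((t))$, for some finite field $k_0 \supseteq \FF_q$. The same equations define a representation $\rho_0$ of $G_{k_0((t))}$. The inertia subgroup of this group is $G_K$, with the same ramification filtration, and $\rho_0$ restricts to $\rho$. By Lemma \ref{Ltransfer}, it thus suffices to bound $\Sw(\psi^N\rho)/\Sw(\rho)$ from below. In both constructions the numerator is positive, so the denominator is too. We will use the fact that the fractions $r/T$, with $r$ and $T$ positive integers prime to $p$, are dense in the positive reals.

\medskip
\noindent\emph{To (i):} Take $c=1$, and let $\theta$ be as in Proposition \ref{Ptwist}. Choose $\lambda_1 \in \FF_q$ with $\Tr(\lambda_1)=1$. Since $p \mid N$, the trace vanishes on $\FF_p$, so $\lambda_1 \notin \FF_p$. The kernel of the trace has dimension $N-1 \geq 2$, so we can choose $\lambda_2 \in \FF_q \setminus \FF_p$ with $\Tr(\lambda_2)=0$. There is then an element $\mu \in k^{\times}$ with
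\begin{equation}\label{Emu}
(\lambda_1-\lambda_1^p) + \mu^{(q-1)/(p-1)}(\lambda_2-\lambda_2^p) = 0.
\end{equation}
Choose positive integers $r$ and $T$ prime to $p$ with
$$1+\beta-\theta < r/T < 1+\beta.$$
Put $a=t^{-T}$ and
$$\rho = \rho_{a,\lambda_1} \otimes \rho_{\mu a,\lambda_2}.$$
By (\ref{Escalar}), the second factor is trivial on $N$th powers, and $\rho$ satisfies the hypothesis of Proposition \ref{Padams}. So $\Sw(\psi^N\rho) = T(1+\beta)\dim\rho$.

Choose a power $Q$ of $q$ such that $\mu^Q=\mu$ and $r(1-1/Q)-T > T(\beta-\theta)$. Let $K'=k((s))$ be the field of Lemma \ref{Lcriterion}, and put $a'=s^{-TQ}$ and $\delta=a'-a$. By Lemma \ref{Lcriterion}(i), we can apply Proposition \ref{Ptwist} over $E=K'$, both to $(a,\delta)$ and to $(\mu a,\mu\delta)$. Passing from the first pair to the second multiplies $\Delta$ by $\mu^{(q-1)/(p-1)}$. By (\ref{Emu}), the two twisting characters are inverse to each other. Together with (\ref{Efrobenius}), this gives
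$$\rho|_{G_{K'}} \cong \rho_{a',\lambda_1} \otimes \rho_{\mu a',\lambda_2} \cong \rho_{s^{-T},\lambda_1} \otimes \rho_{\mu s^{-T},\lambda_2}.$$
The representation on the right corresponds to $\rho$ under the $k$-isomorphism $K \cong K'$ that sends $t$ to $s$. Hence $h(\rho|_{G_{K'}}) = h(\rho)$, and Lemma \ref{Lcriterion}(ii) shows that $h(\rho) \leq r$. By (\ref{Etrivial}),
$$\Sw(\rho) \leq r\dim\rho < T(1+\beta)\dim\rho = \Sw(\psi^N\rho).$$

\medskip
\noindent\emph{To (ii):} Take $c = \lfloor (N-1)/2 \rfloor$. This is $(N-1)/2$ for odd $p$, and $N/2-1$ for $p=2$ (where $4 \mid N$), so it is prime to $p$. Let $\epsilon$ be the maximum of $\beta_i+\alpha_j$ over $i+j \leq N-1$. Since $N-c \geq c$, we have $\epsilon < 2/(p^c-1)$. Choose positive integers $r$ and $T$ prime to $p$ with
$$1+\epsilon < \frac{r}{T} < 1+\frac{2}{p^c-1} = \frac{p^c+1}{p^c-1}.$$
Put $a=t^{-T}$ and $\rho=\rho_{a,\lambda}$, where $\Tr(\lambda)=1$. Choose a power $Q$ of $q$ with $r(1-1/Q)-T > \epsilon T$, and let $K'=k((s))$ be the field of Lemma \ref{Lcriterion}. By Lemma \ref{Lcriterion}(i), Corollary \ref{Csame}, and (\ref{Efrobenius}),
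$$\rho|_{G_{K'}} \cong \rho_{s^{-TQ},\lambda} \cong \rho_{s^{-T},\lambda}.$$
As in (i), it follows that $h(\rho) \leq r$. Now (\ref{Escalar}), Proposition \ref{Padams}, and (\ref{Etrivial}) give
\begin{align*}
\frac{\Sw(\psi^N\rho)}{\Sw(\rho)} \geq \frac{T(1+\beta)}{r}
&> \frac{p}{p-1}\left(1-p^{-N}\right)\left(1-\frac{2}{p^c+1}\right) \\
&\geq \frac{p}{p-1}\left(1-\frac{2}{p^c}\right).
\end{align*}
The last step holds because $p^{-N} \leq p^{-2c} \leq 2/p^c - 2/(p^c+1)$.

\medskip
\noindent\emph{To (iii):} Let $N$ tend to infinity in (ii).
\end{proof}

\begin{remark}
The group $U$ has nilpotency class at most $N$. Tensor products and the operations in Lemma \ref{Ltransfer} preserve this bound on the image of wild inertia. So for odd $p$ and $n=p$, the counterexamples have wild inertia of class at most $p$, and the hypothesis of Proposition \ref{Pupper}(iii) cannot be relaxed to allow class $p$. For $N=2$, the proof of Theorem \ref{Tmain}(i) breaks down at the choice of $\lambda_2$, because the kernel of the trace on $\FF_4$ is $\FF_2$.
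\end{remark}

\end{document}
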